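\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant tori on Riemannian manifolds]{Nos\'e-Thermostated Mechanical Systems on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\frac12|p|^2+V(q)$ be a mechanical Hamiltonian on a closed Riemannian manifold. For flat tori, Butler proved that the Nos\'e-thermostated system has a positive-measure set of invariant tori at high temperature. We prove this for every metric on every closed manifold of dimension at least two, for an explicit open and dense set of potentials, whenever the thermostat mass $M$ and the ratio $M/T$ are small. No assumption is made on the geodesic flow, which may be Anosov. We also prove it for every mass on the spaces about which Butler asked: for all potentials on ellipsoids with distinct axes, on generic Liouville spheres and on their products, and for an open and dense set of potentials on round spheres.
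\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A thermostat is a deterministic substitute for a heat bath. Let $(Q,g)$ be a complete Riemannian manifold of dimension $n$, and let $H(q,p)=\frac12|p|^2+V(q)$. Nos\'e's thermostat \cite{Nose} is the Hamiltonian
\begin{equation}\label{eq:nose}
F=H(q,p/s)+\frac{p_s^2}{2M}+T\ln s
\end{equation}
on $T^*(Q\times\R^+)$. Here $M>0$ is the thermostat mass, and $T>0$ is the temperature, into which $n$ and Boltzmann's constant have been absorbed. On each energy level the flow of $F$ is a time change of the Nos\'e--Hoover flow \cite{Hoover}, whose use in sampling the Gibbs measure presumes ergodicity. We say that \emph{$F$ has KAM tori} if every energy level contains a set of positive measure filled by invariant Lagrangian tori with Diophantine quasi-periodic motion. This rules out ergodicity.

Legoll, Luskin and Moeckel \cite{LLM1,LLM2} found KAM tori for $n=1$ and large $M$. Butler found them for fixed $M$ and large $T$, first on the circle \cite{B1} and then on flat $n$-tori, for every $V\in C^r$ with $r>2n+2$ \cite{B2}. He later treated integrable $H$ under a non-degeneracy condition when $M$ is large, and rotationally symmetric systems on surfaces for almost every $M$ \cite{B3}. In each of these theorems either $H$ or its kinetic part is completely integrable.

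The conclusion of \cite{B2} asks whether the high-temperature theorem holds on other configuration spaces. It regards ellipsoids with distinct axes, and Liouville metrics on spheres and their products, as likely cases, and the round sphere as doubtful. We address each of these cases below. Our principal result, however, needs no integrability at all.

\subsection{Arbitrary metrics}
Let $n\ge2$. Suppose that $V$ has a local minimum at which the eigenvalues $\lambda_0,\dots,\lambda_{n-1}$ of its Hessian relative to $g$ satisfy $0<\lambda_j<\lambda_0$ for $j\ge1$. Define $\alpha\in(0,\pi/2)^{n-1}$ by $\sin^2\alpha_j=\lambda_j/\lambda_0$. We call the minimum a \emph{non-resonant well} if
\begin{equation}\label{eq:nonres}
m\cdot\alpha\notin\tfrac\pi2\Z\qquad\text{for all }m\in\Z^{n-1}\text{ with }0<\textstyle\sum|m_j|\le4 .
\end{equation}
When $n=2$ this excludes only the ratios $\lambda_1/\lambda_0=\frac14,\frac12,\frac34,\frac14(2\pm\sqrt2)$. On a closed manifold, the potentials with a non-resonant well form a $C^2$-open and $C^\infty$-dense set, because the Hessian at a global minimum can be perturbed at will.

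\begin{theorem}\label{thm:well}
Let $(Q,g)$ be any complete Riemannian manifold of dimension $n\ge2$, and let $V\in C^\infty(Q)$ have a non-resonant well. There is a $\delta>0$ such that $F$ has KAM tori whenever
\[
M\le\delta\qquad\text{and}\qquad M/T\le\delta .
\]
If $Q$ is Euclidean space and $V$ is quadratic, the second inequality suffices.
\end{theorem}

Thus the conclusion of \cite{B2} holds on every closed manifold for a generic potential and a light thermostat. Moreover, the temperature need not be high: any given $T>0$ is allowed once $M$ is small enough.

Some hypothesis on $V$ is necessary. Let $Q$ be closed and negatively curved, with $n\ge3$ and $V=0$. Almost every orbit of $F$ then projects to a dense orbit in the unit cotangent bundle, which has dimension $2n-1>n+1$. Hence $F$ does not have KAM tori for any $M$ and $T$. The next theorem shows that the metric alone is no obstruction in this example, whatever the mass.

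\begin{theorem}\label{thm:mass}
Let $(Q,g)$ be closed, $n\ge2$ and $M>0$. Assume that some geodesic arc of length $\pi\sqrt M$ has non-conjugate ends. Then there is a $C^5$-open, $C^0$-dense cone of potentials $V\in C^\infty(Q)$ for which $F$ has KAM tori at all sufficiently large $T$.
\end{theorem}

Conjugate points along a geodesic are isolated, so the assumption fails for at most a discrete set of masses. It never fails in non-positive curvature.

The tori in these two theorems surround a periodic orbit that lies far from thermostatic equilibrium. Along it the particle is almost at rest for most of the time, and the weak force accumulates into a kick. Between kicks, the thermostat throws the particle along a geodesic arc of length about $\pi\sqrt M$. The orbit goes back and forth along one such arc, and the kicks focus its neighbours. The proofs are in section \ref{sec:return}.

\subsection{Ellipsoids and Liouville metrics}
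A \emph{twist torus} is a smooth Diophantine invariant Lagrangian torus with a Kolmogorov non-degenerate normal form (see section \ref{sec:terms}). A single such torus can replace the flatness hypothesis of \cite{B2}.

\begin{theorem}\label{thm:twist}
Assume that the geodesic Hamiltonian $\frac12|p|^2$ has a twist torus. For every $M>0$ and every $V\in C^r(Q)$ with $r>2n+2$, $F$ has KAM tori at all sufficiently large $T$.
\end{theorem}

Fix $0<a_0<\dots<a_n$. A smooth positive function $\mathcal A$ on $[a_0,a_n]$ determines a \emph{Liouville sphere} \cite{IK}. In elliptic coordinates $t_i\in[a_{i-1},a_i]$, its metric is
\begin{equation}\label{eq:liouville}
\sum_{i=1}^n\mathcal A(t_i)^2\,\frac{\prod_{l\ne i}|t_i-t_l|}{4\prod_{j}|t_i-a_j|}\,dt_i^2 .
\end{equation}
The choice $\mathcal A=1$ gives the round sphere, and $\mathcal A=\sqrt t$ gives the ellipsoid $\sum x_j^2/a_j=1$.

\begin{corollary}\label{cor:examples}
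The hypothesis, and hence the conclusion, of Theorem \ref{thm:twist} holds for
\begin{enumerate}
\item every ellipsoid with distinct axes;
\item the Liouville spheres \eqref{eq:liouville}, for a $C^2$-open, $C^\infty$-dense set of $\mathcal A$;
\item a $C^2$-dense set of metrics on $S^2$ and on $\T^2$;
\item every Riemannian product of such spaces and flat tori.
\end{enumerate}
\end{corollary}

These statements are proved in section \ref{sec:twist}.

\subsection{Round spheres}
The geodesic flow of a round sphere of dimension at least two is periodic and has no twist torus. Here the potential supplies the missing frequencies.

\begin{theorem}\label{thm:sphere}
Let $Q$ be a round sphere of dimension at least two, or a product of such spheres. There is a $C^4$-open, $C^\infty$-dense set of $V\in C^\infty(Q)$ such that, for every $M>0$, $F$ has KAM tori at all sufficiently large $T$. When $Q=S^2$, this conclusion holds for every smooth $V$ such that $V(q)+V(-q)$ is not constant.
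\end{theorem}

The proof is in section \ref{sec:sphere}.

\section{Terminology and Notation}\label{sec:terms}

Smooth means $C^\infty$, and all metrics are smooth. Angles are taken modulo $2\pi$. A \emph{KAM torus} is an invariant Lagrangian torus of class $C^1$ on which the dynamics is conjugate to a Diophantine translation.

Near a smooth KAM torus there are, for each $N$, symplectic coordinates $(\varphi,J)$ in which the torus is $\{J=0\}$ and the Hamiltonian is $h(J)+O(|J|^N)$. The matrix $h''(0)$ is the \emph{torsion}. The torus is a \emph{twist torus} if the torsion is non-singular. The same terms apply to a symplectic map, whose normal form is the time-one map of $h(J)$.

A fixed point of a symplectic map with multipliers $e^{\pm i\phi_j}$ is a \emph{twist point} if two conditions hold. First, $m\cdot\phi\notin2\pi\Z$ for $0<\sum|m_j|\le4$. Second, the quartic part of its Birkhoff normal form is a non-degenerate quadratic form in the actions. For an elliptic equilibrium with frequencies $\phi$, the first condition is replaced by $m\cdot\phi\neq0$.

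We use two forms of the KAM theorem.

\smallskip
\noindent\textbf{(K1)} \emph{For a smooth symplectic map or Hamiltonian, every neighbourhood of a twist point contains a positive-measure set of twist tori} \cite{Poschel,Lazutkin}.

\smallskip
\noindent\textbf{(K2)} \emph{Let $d\ge2$ and $r>2d$. There is an $N$ such that the following holds for all small $\delta>0$. Let $\mathcal B\subset\R^d$ be a ball of radius $\delta$, and suppose that
\[
\|h\|_{C^r(\mathcal B)}\le\delta^{-2},\qquad \|(h'')^{-1}\|_{C^0(\mathcal B)}\le\delta^{-2},\qquad \|h_1\|_{C^r(\T^d\times\mathcal B)}\le\delta^N .
\]
Then $h(J)+h_1(\varphi,J)$ has a positive-measure set of KAM tori.}

\smallskip
Statement (K2) follows from the main theorem of Koudjinan \cite{Kou}. The smallness threshold there is a constant times a product of fixed powers of $\max(1,\|h\|_{C^r})$, of $\|(h'')^{-1}\|$ and of the Diophantine constant. One applies it on a ball of radius $\delta^5$, where $h'$ is injective, with a high power of $\delta$ as the Diophantine constant.

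\section{The Rescaled Thermostat}\label{sec:rescaled}

Put $s=\sigma/\sqrt{MT}$, $p_s=\sqrt{MT}\,\Sigma$, $p=W$ and $\beta=1/T$, and replace $g$ by $g/M$. Up to an additive constant, $F=TF_\beta$, where
\begin{equation}\label{eq:Fbeta}
F_\beta=\frac{|W|^2}{2\sigma^2}+\frac12\Sigma^2+\ln\sigma+\beta V(q).
\end{equation}
This is the rescaling of \cite{B1,B2}, with the mass moved into the metric. Unless stated otherwise, lengths and norms now refer to the new metric.

For $c>0$, the dilation $(W,\sigma)\mapsto(cW,c\sigma)$ adds $\ln c$ to $F_\beta$ and multiplies the symplectic form by $c$. It therefore maps KAM tori to KAM tori. To show that $F$ has KAM tori, it suffices to find a positive-measure set of them in one energy level or, by Fubini's theorem, in the whole phase space.

Let $L=|W|$, and let $\psi^t$ be the Hamiltonian flow of $L$ off the zero section. This is the geodesic flow at unit speed. Under the flow of $F_0$ the function $L$ is constant, and $(q,W)$ follows $\psi$ at the rate $L/\sigma^2$. If arc length is used as time and $v=L/\sigma$, then $v'=-\Sigma$ and $\Sigma'=v-1/v$. This oscillator has the energy
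\[
E=\tfrac12(v^2+\Sigma^2)-\ln v=F_0-\ln L\ \ge\ \tfrac12 .
\]
Let $\Theta(E)$ be its period. It is the distance that $q$ travels during one oscillation of the thermostat. It is also twice the apsidal angle of the logarithmic central force, whose limits and monotonicity are known \cite{Castelli}. We need the behaviour of its derivatives as well.

\begin{lemma}\label{lem:period}
As $E\to\infty$, we have $\Theta\to\pi$, $\Theta'\sim-\frac\pi2E^{-2}$, and $\Theta^{(j)}\to0$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Write $(v,\Sigma)=\sqrt x\,(\cos\vartheta,\sin\vartheta)$ and $U=\frac12(x-\ln x)$. The orbit of energy $E$ encloses the region $\cos\vartheta>e^{U-E}$, whose area is $\int_{U<E}\arccos(e^{U-E})\,dx$. The period is the derivative of the area. Hence
\[
\Theta(E)=\int_{1/2}^E k(E-U)\,m(U)\,dU,\qquad k(t)=(e^{2t}-1)^{-1/2},\qquad m=x_+'-x_-',
\]
where $x_-(U)<1<x_+(U)$ are the two branches of the inverse of $U$. Note that $\int_0^\infty k=\pi/2$.

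Both branches satisfy $x'=2x/(x-1)$ and $x''=-4x/(x-1)^3$. Their higher derivatives are rational functions of $x$ that vanish at $0$ and $\infty$. Since $x_+\sim2U$ and $x_-=O(e^{-2U})$, we get $m\to2$, $m'\sim-U^{-2}$ and $m^{(j)}\to0$ for $j\ge1$.

Split $m=m_0+m_1$, where $m_0$ is integrable and supported in $[\frac12,2]$, and $m_1$ is smooth and supported in $[1,\infty)$. The function $k*m_0$ and all its derivatives are $O(e^{-E})$. Also $(k*m_1)^{(j)}=k*m_1^{(j)}$, and $E^2|m_1'(E-t)|\le C(1+t)^2$. Dominated convergence gives the three claims.
\end{proof}

\section{The Return Map}\label{sec:return}

This section proves Theorems \ref{thm:well} and \ref{thm:mass}. We find the limit of a return map as $\beta\to0$, and then show that certain orbits of period two of the limit give twist points for $\beta>0$.

\subsection{The high-temperature limit}
Put
\[
\eps=\sqrt{\pi/2}\,\beta,\qquad a=\ln(1/\eps),\qquad W=\eps y,\qquad \xi=(q,y).
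\]
Let $\mathcal S=\{F_\beta=0,\ \Sigma=0,\ |W|<\sigma\}$. This is a cross-section of the flow on $\{F_\beta=0\}$, and $\xi$ is a coordinate on it. The first return map $P$ preserves $dy\wedge dq$. Time reversal gives $\rho P\rho=P^{-1}$, where $\rho(q,y)=(q,-y)$. A map with this property is called \emph{reversible}. Define
\begin{gather*}
K(q,y)=(q,y-dV(q)),\qquad G_\eps(\xi)=\psi^{\Theta(a-\ln|y|)}(\xi),\\
P_*=K\circ\psi^\pi\circ K .
\end{gather*}

\begin{lemma}\label{lem:return}
Let $\mathcal K$ be a compact subset of $\{y\ne dV(q)\}$. For small $\beta$ the map $P$ is defined near $\mathcal K$, and
\[
\|P-K\circ G_\eps\circ K\|_{C^3(\mathcal K)}=O(\eps^{1/9}).
\]
In particular, $P\to P_*$ in $C^3(\mathcal K)$. Both statements are uniform under $C^5$-small changes of $(g,V)$, and they involve $(g,V)$ only near the geodesic arcs of length $\pi$ that issue from $K(\mathcal K)$.
\end{lemma}

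For $n=1$, a map of this kick-and-rotate form was introduced by Touma and Tremaine \cite{TT} as a model of eccentric stellar orbits.

\begin{proof}
We work on a compact neighbourhood of $\mathcal K$. Write $\tO(b)$ for $O(be^{C\sqrt a})$ with some constant $C$, and note that $e^{C\sqrt a}=\eps^{-o(1)}$. Let $u=\ln\sigma$ and $v=\eps e^{-u}|y|$, and use the time $\tau$ given by $dt=\sigma\,d\tau$. If $X$ is the Hamiltonian vector field of $\frac12|y|^2$, the equations of motion are
\begin{equation}\label{eq:motion}
\xi'=\eps e^{-u}X(\xi)-\sqrt{2/\pi}\,e^u\,dV\cdot\partial_y,\qquad u'=\Sigma,\qquad\Sigma'=v^2-1 .
\end{equation}
Consider the solution that starts at $\xi_0\in\mathcal S$, so that $\Sigma(0)=0$ and $u(0)=O(\eps)$.

We compare it with the solution for $V=0$ that starts at $K(\xi_0)$ on the corresponding section, and we mark the latter with bars. Then $|\bar y|$ is constant and bounded away from zero, and $(\bar u,\bar\Sigma)$ has some period $\bar\tau$. We have $\bar\xi(\bar\tau)=G_\eps K(\xi_0)$, and $\bar u(\bar\tau-\tau)=\bar u(\tau)$. Since $E=a+O(1)$, we have $\bar v=O(\sqrt a)$. Integrating $\bar\Sigma'$ over a period gives
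\begin{equation}\label{eq:time}
\bar\tau=\int_0^{\bar\tau}\bar v^2\,d\tau\le(\max\bar v)\int_0^{\bar\tau}\bar v\,d\tau=(\max\bar v)\,\Theta(E)=O(\sqrt a).
\end{equation}

\emph{First kick: $0\le\tau\le\sqrt a$.} From $\Sigma'\ge-1$ we get $u\ge-\tau^2/2-O(\eps)$, and so $\eps e^{-u}=O(\eps^{1/2})$. As long as $\xi$ stays in a fixed compact set, it follows that $v^2=O(\eps)$, and therefore
\[
\Sigma=-\tau+\tO(\eps),\qquad u=-\tau^2/2+\tO(\eps).
\]
The first equation of \eqref{eq:motion} now gives
\[
q=q(0)+\tO(\eps^{1/2}),\qquad y=y(0)-dV(q(0))\sqrt{2/\pi}\int_0^\tau e^{-t^2/2}dt+\tO(\eps^{1/2}).
\]
So $\xi$ does stay in a fixed compact set, and $\xi(\sqrt a)=K(\xi_0)+\tO(\eps^{1/2})$. The same estimates, with $V=0$, apply to the comparison solution. Hence $\bar\tau>2\sqrt a$, and the two solutions differ by $\tO(\eps^{1/2})$ at time $\sqrt a$.

\emph{Flight: $\sqrt a\le\tau\le\bar\tau-\sqrt a$.} Here $\bar u\le\bar u(\sqrt a)$. In a tube of fixed radius about the comparison solution, the term of \eqref{eq:motion} that contains $dV$ is therefore $O(\eps^{1/2})$. In the same tube $\eps e^{-u}=O(\bar v)$, so the derivatives of the vector field of orders $1$ to $4$ are $O(1+\bar v^2)$. By \eqref{eq:time}, the integral of this bound is $O(\sqrt a)$. Gronwall's inequality shows that the solutions remain within $\tO(\eps^{1/2})$ of each other.

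\emph{Second kick: $\bar\tau-\sqrt a\le\tau\le\bar\tau+1$.} By the symmetry of $\bar u$, the state $(\xi,u,\Sigma)$ at the start of this interval is $(G_\eps K(\xi_0),-a/2,\sqrt a)+\tO(\eps^{1/2})$. The argument for the first kick gives
\[
\Sigma=\bar\tau-\tau+\tO(\eps^{1/2}),\qquad u=-(\bar\tau-\tau)^2/2+\tO(\eps^{1/2}),\qquad \Sigma'=-1+O(\eps).
\]
Thus the solution crosses $\mathcal S$ at time $\bar\tau+\tO(\eps^{1/2})$, at the point $KG_\eps K(\xi_0)+\tO(\eps^{1/2})$. This is its first return. Indeed, $\Sigma$ is strictly decreasing during each kick, and $u<-1$ during the flight, whereas $u=-v^2/2-\beta V>-1$ on $\mathcal S$.

It remains to estimate derivatives. During the kicks, the derivatives of the vector field of orders $1$ to $4$ are bounded. Their integrals along the whole solution are therefore $O(\sqrt a)$. Gronwall's inequality, applied to the successive variational equations, bounds the first four derivatives of the flow by $\tO(1)$. The final crossing is uniformly transverse, so $\|P\|_{C^4}=\tO(1)$. By Lemma \ref{lem:period}, $KG_\eps K$ is bounded in $C^4$ and tends to $P_*$ in $C^3$. Interpolation between $C^0$ and $C^4$ bounds the $C^3$ norm of the difference by $\tO(\eps^{1/8})=O(\eps^{1/9})$. Only local $C^5$ bounds on $g$, $g^{-1}$ and $V$, and upper and lower bounds on $|y-dV|$, have been used.
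\end{proof}

\subsection{A normal form}
The periodic points of $P_*$ that we use have a double multiplier $1$, so (K1) does not apply to them. The next lemma shows that the torsion of nearby reversible maps can nevertheless be read off from the limit.

Use canonical coordinates $(x_j,y_j)$, $0\le j\le n-1$, with $\rho(x,y)=(x,-y)$. Write $(c,z)=(x_0,y_0)$. For $j\ge1$ let $J_j=\frac12(\nu_jx_j^2+y_j^2/\nu_j)$, where the $\nu_j>0$ are fixed.

\begin{lemma}\label{lem:nf}
Let $R_*$ be a reversible symplectic germ fixing $0$. Assume that its linear part is the time-one map of $\frac12\kappa_*c^2+4\alpha\cdot J$, where $\kappa_*>0$ and $\alpha$ satisfies \eqref{eq:nonres}. Let $R$ be a reversible symplectic germ fixing $0$ whose $3$-jet is sufficiently close to that of $R_*$.
\begin{enumerate}
\item In suitable symplectic coordinates, $R$ has the same $3$-jet as the time-one map of
\begin{equation}\label{eq:nf}
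\begin{split}
\mathcal N={}&\tfrac12(\kappa c^2+\eta z^2)+\phi\cdot J\\
&+b_0z^4+z^2\,w\cdot J+\tfrac12J\cdot bJ+b_1c^3+c^2S,
\end{split}
\end{equation}
where $b$ is a symmetric matrix and $S$ is linear in $(c^2,z^2,J)$. The coefficients depend continuously on the $3$-jet of $R$. For $R=R_*$ the change of coordinates is tangent to the identity.
\item Suppose that, for $R_*$, we have $b_0=0$, $w\ne0$ and $b$ positive definite. If $\eta>0$ for $R$, then $0$ is a twist point of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The multipliers $e^{\pm4i\alpha_j}$ are simple and differ from $1$. So $DR(0)$ has a splitting into $n$ invariant symplectic planes, which depends continuously on $R$. Reversibility makes each plane $\rho$-invariant. Choose coordinates along the eigenlines of $\rho$ in each plane and rescale them. Then $DR(0)$ is the time-one map of $\mathcal N_2=\frac12(\kappa c^2+\eta z^2)+\phi\cdot J$, with $(\kappa,\eta,\phi)$ near $(\kappa_*,0,4\alpha)$.

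Let $\mathcal L=\{\cdot,\mathcal N_2\}$ act on homogeneous polynomials of degree $3$ or $4$. We seek $\mathcal N=\mathcal N_2+\mathcal N_3+\mathcal N_4$ whose time-one map has the $3$-jet of $R$. In each degree, this requires the inversion of $\int_0^1e^{t\mathcal L}dt$. For $R_*$ the eigenvalues of this operator are $1$ and $(e^{im\cdot\phi}-1)/(im\cdot\phi)$ with $0<\sum|m_j|\le4$, and none is zero. So $\mathcal N_3$ and $\mathcal N_4$ exist, are unique, and depend continuously on the jet. Uniqueness and reversibility give $\mathcal N\circ\rho=\mathcal N$.

Similarly, $\mathcal L$ is invertible on the polynomials that have zero mean under the torus action generated by $J$. Two Birkhoff steps remove these terms. The generators are odd under $\rho$, so the new $\mathcal N$ is a polynomial in $(c,z^2,J)$. Its cubic part has the form $b_1c^3+c\,S_1$, with $S_1$ linear in $(z^2,J)$.

Finally, the time-one map of a linear combination of $z^3$ and the $zJ_j$ fixes $z$ and $J$ and replaces $c$ by $c-S_1/\kappa$. This gives \eqref{eq:nf}. No step divides by $\eta$.

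(2) The new multipliers are $e^{\pm i\sqrt{\kappa\eta}}$. Since $\sqrt{\kappa\eta}$ is small and non-zero, there is no resonance of order at most $4$. The function $J_0=\frac12(z^2+\kappa c^2/\eta)$ is a constant multiple of the action in the $(c,z)$ plane. On its level curves,
\[
\langle z^2\rangle=J_0,\qquad\langle z^4\rangle=\tfrac32J_0^2,\qquad c^2\le2\eta J_0/\kappa .
\]
Hence the mean of $c^2S$ is a quadratic form in $(J_0,J)$ with coefficients $O(\eta)$. The only cubic term is $b_1c^3$. By the usual formula for an anharmonic oscillator, it contributes $-\frac{15}4b_1^2\kappa^{-3}(\eta J_0)^2$ to the Birkhoff normal form. The Hessian of that normal form in $(J_0,J)$ is therefore
\[
\begin{pmatrix}3b_0&w^{\mathsf T}\\ w&b\end{pmatrix}+O(\eta).
\]
As $R\to R_*$, its determinant tends to the value of $-(w\cdot b^{-1}w)\det b$ at $R_*$, which is not zero.
\end{proof}

\subsection{Chords}
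Let $\gamma:[0,\pi]\to Q$ be a unit-speed geodesic with distinct, non-conjugate ends. For $q$ near $\gamma(0)$ and $q'$ near $\gamma(\pi)$, let $\ell(q,q')$ be the length of the nearby geodesic that joins them. Let $e_0=(1,0,\dots,0)$. Call coordinates $x$ near $\gamma(0)$ and $x'$ near $\gamma(\pi)$ \emph{adapted} if
\begin{itemize}
\item the ends are $x=-\frac\pi2e_0$ and $x'=\frac\pi2e_0$, and $\dot\gamma=e_0$ at both;
\item $\ell$ has the same $2$-jet at the pair of ends as the Euclidean distance $|x'-x|$.
\end{itemize}

Adapted coordinates always exist. The mixed derivative $\partial_q\partial_{q'}\ell$ annihilates $\dot\gamma$ on both sides and pairs the two normal spaces non-degenerately. Linear choices of coordinates therefore match the first derivatives and the mixed second derivatives. The remaining second derivatives are matched by adding quadratic terms to $x_0$ and to $x_0'$.

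For $\alpha$ satisfying \eqref{eq:nonres}, put
\[
\mu=\operatorname{diag}(1,\sin^2\alpha_1,\dots,\sin^2\alpha_{n-1}),\qquad V_\alpha(x)=\tfrac1\pi\,x\cdot\mu x .
\]
We call $\gamma$ a \emph{chord} of $(g,V)$ if, for some such $\alpha$ and some adapted coordinates, $dV$ and $dV_\alpha$ have the same $1$-jet at both ends. Then $dV=-e_0$ at $\gamma(0)$ and $dV=e_0$ at $\gamma(\pi)$. Hence $P_*$ exchanges $(\gamma(0),0)$ and $(\gamma(\pi),0)$. Let $R_*$ be the germ of $P_*^2$ at the first of these points, translated to the origin.

\begin{lemma}\label{lem:chord}
For every chord, $R_*$ satisfies the standing hypothesis of Lemma \ref{lem:nf}, and $b_0=0$, $w_j=\tan2\alpha_j$. The matrix $b$ is positive definite in each of these cases:
\begin{enumerate}
\item $g$ is Euclidean, $V=V_\alpha$, and $\gamma$ is the segment from $-\frac\pi2e_0$ to $\frac\pi2e_0$;
\item the chord is arbitrary, and $s\sum_{j\ge1}x_j^4$ has been added to $V$ near $\gamma(0)$, with $s$ large.
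\end{enumerate}
\end{lemma}

\begin{proof}
Near the chord, the graph of $\psi^\pi$ is given by
\[
\ell=\pi,\qquad y=-l\,\partial_x\ell,\qquad y'=l\,\partial_{x'}\ell,\qquad l=|y|>0.
\]
Its tangent spaces along the chord depend only on the $2$-jet of $\ell$, so they are the Euclidean ones. Thus a linearized flight along $\gamma$, in either direction, is the identity on the plane $j=0$, and is $x_j\mapsto x_j+\pi y_j/l$ on the others. The linearization of $K$ is $y\mapsto y-\frac2\pi\mu x$. At either point of the periodic orbit, $DP_*$ is therefore the direct sum of
\begin{equation}\label{eq:blocks}
\begin{pmatrix}1&0\\-4/\pi&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\cos2\alpha_j&\pi\\-\pi^{-1}\sin^22\alpha_j&\cos2\alpha_j\end{pmatrix},\quad j\ge1 .
\end{equation}
This gives the hypothesis of Lemma \ref{lem:nf}, with $\kappa_*=8/\pi$ and $\nu_j=\pi^{-1}\sin2\alpha_j$.

For $|z|<1$ the point $(\gamma(0),ze_0)$ is also fixed by $P_*^2$. Its two flights have $l=1+z$ and $l=1-z$. Multiplying the shears shows that the trace on the plane $j\ge1$ is
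\[
2-\frac{4\sin^22\alpha_j}{1-z^2}.
\]
The rotation angle on that plane is thus $4\alpha_j+z^2\tan2\alpha_j+O(z^4)$.

We compare this with \eqref{eq:nf}, where now $\eta=0$. If $\Psi^t$ is the flow of the Hamiltonian vector field $X_{\mathcal N}$, then $\Psi^1-\mathrm{id}=(\int_0^1D\Psi^t\,dt)X_{\mathcal N}$, and the integral is invertible near $0$. So $X_{\mathcal N}=O(z^4)$ along the curve of fixed points. It follows first that all normal coordinates other than $z$ are $O(z^4)$ on this curve. Then $\partial_z\mathcal N=O(z^4)$ gives $b_0=0$. The rotation angles along the curve are $4\alpha_j+w_jz^2+O(z^3)$, so $w_j=\tan2\alpha_j$.

(1) Let $Y_k$ be the momentum during the $k$-th flight of an orbit of $P_*$. Eliminating the positions gives
\[
Y_{k+1}-2Y_k+Y_{k-1}=-4\mu\,Y_k/|Y_k| .
\]
Write $Y_k=((-1)^k(1+\zeta_k),Z_k)$, where $Z_k\in\R^{n-1}$ has order $r$ and $\zeta_k$ has order $r^2$. Up to $O(r^4)$, the recurrence is
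\begin{align*}
\zeta_{k+1}+2\zeta_k+\zeta_{k-1}&=-2|Z_k|^2,\\
Z^j_{k+1}-2Z^j_k+Z^j_{k-1}&=-4\sin^2\alpha_j\,\bigl(1-\zeta_k-\tfrac12|Z_k|^2\bigr)Z^j_k .
\end{align*}
We solve it by a Lindstedt series. Let $Z^j=r_j\cos\vartheta_j+O(r^3)$, where each $r_j$ is comparable to $r$ and $\vartheta_j$ advances by $2\tilde\alpha_j$ at each step. To second order, the first equation gives
\begin{align*}
\zeta&=-\frac14\sum_ir_i^2\Bigl(1+\frac{\cos2\vartheta_i}{\cos^22\alpha_i}\Bigr),\\
-\zeta-\frac12|Z|^2&=\frac14\sum_ir_i^2\tan^2(2\alpha_i)\cos2\vartheta_i .
\end{align*}
In the second equation, the harmonics other than $\cos\vartheta_j$ have non-zero divisors by \eqref{eq:nonres}. They are absorbed by the cubic terms of $Z^j$. The coefficient of $\cos\vartheta_j$ gives
\begin{equation}\label{eq:shift}
\sin^2\tilde\alpha_j=\sin^2\alpha_j\,\bigl(1+\tfrac18r_j^2\tan^22\alpha_j\bigr).
\end{equation}

We have found a parameterized torus on which $R_*$ acts as the translation by $4\tilde\alpha$, up to an error $O(r^4)$ in phase space. In the normal coordinates, $c$ and $z$ are $O(r^2)$ on this torus, and $J_j=C_jr_j^2+O(r^3)$ with $C_j>0$. There $R_*$ rotates the complex coordinate of the $j$-th plane through $4\alpha_j+(bJ)_j$, again up to $O(r^4)$. Comparing the Fourier coefficients of $e^{i\vartheta_j}$ gives $4\tilde\alpha=4\alpha+bJ+O(r^3)$. By \eqref{eq:shift}, $b$ is diagonal with positive entries.

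(2) The added term composes $R_*$, on both sides, with the time-one map of $s\sum x_j^4$. This leaves $\mathcal N_2$ and $\mathcal N_3$ unchanged. It changes $\mathcal N_4$ by a polynomial whose torus mean is
\[
2s\sum\langle x_j^4\rangle=3s\sum J_j^2/\nu_j^2 .
\]
So $b$ increases by $6s\operatorname{diag}(\nu_j^{-2})$.
\end{proof}

\begin{proposition}\label{prop:chord}
Let $\gamma$ be a chord of $(g_*,V_*)$ with $b$ positive definite, and fix a compact neighbourhood of $\gamma$. There is a $\delta>0$ such that $F_\beta$ has KAM tori whenever $0<\beta<\delta$ and the smooth pair $(g,V)$ is $\delta$-close to $(g_*,V_*)$ in $C^5$ on that neighbourhood.
\end{proposition}

\begin{proof}
Use the adapted coordinates of the chord. By Lemma \ref{lem:return}, near the two periodic points, $P$ is $C^3$-close to the map $P_*$ of $(g_*,V_*)$. Write $DP=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$. By \eqref{eq:blocks}, $-C$ is close to a positive diagonal matrix.

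The implicit function theorem gives a point $q$ near $\gamma(0)$ such that $P(q,0)$ lies on the zero section. By reversibility, $(q,0)$ is fixed by $R=P^2$. After a translation in $x$, Lemma \ref{lem:nf} applies to $R$. By Lemma \ref{lem:chord}, $(q,0)$ is a twist point provided that $\eta>0$.

Evaluate the blocks at $(q,0)$. There $DR=\rho\,(DP)^{-1}\rho\,DP$, and the upper left block of $DR$ is $D^{\mathsf T}A+B^{\mathsf T}C=1+2B^{\mathsf T}C$. This block is the restriction of $\frac12(DR+DR^{-1})$ to the fixed space of $\rho$. Its eigenvalues are therefore the half-traces of $DR$ on the $n$ invariant planes. Consequently
\[
\det B\,\det(-C)=\sin^2\bigl(\tfrac12\sqrt{\kappa\eta}\bigr)\prod_{j\ge1}\sin^2\bigl(\tfrac12\phi_j\bigr),
\]
where the first factor on the right is negative if $\eta<0$. So $\eta$ has the sign of $\det B$.

By Lemma \ref{lem:return}, $B$ differs by $O(\eps^{1/9})$ from the derivative, at $Y=-dV(q)$, of
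\[
Y\longmapsto\exp_q\bigl(\Theta(a-\ln|Y|)\,Y^\sharp/|Y|\bigr).
\]
In polar coordinates, the Jacobian of this map factors as $-\Theta'(a-\ln|Y|)$ times a quantity that tends to $\pi^{n-1}$ as $\delta\to0$. Indeed, in the limit $d|Y|=dY_0$, the geodesic ends with velocity $e_0$, and the transverse block is $\pi$ times the identity. Lemma \ref{lem:period} now gives
\[
\det B=\bigl(\tfrac12\pi^n+o(1)\bigr)a^{-2}+O(e^{-a/9})>0 .
\]

Thus $(q,0)$ is a twist point of the smooth map $R$. By (K1), $R$ has a positive-measure set of smooth KAM tori. Their suspensions are KAM tori of $F_\beta$, because a smooth return time over a Diophantine translation is cohomologous to a constant. They have positive measure in $\{F_\beta=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Here $g$ denotes the original metric. Take normal coordinates $q$ at the well that diagonalize the Hessian of $V$, and put $q=\sqrt M\,x$. The metric $g/M$ becomes $g_{ij}(\sqrt M\,x)\,dx_i\,dx_j$. Up to a constant, $\beta V=\beta'V^M$, where
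\[
\beta'=\frac{\pi\lambda_0M}{2T},\qquad V^M(x)=\frac2{\pi\lambda_0M}\bigl(V(\sqrt M\,x)-V(0)\bigr).
\]
As $M\to0$, the metric tends to the Euclidean one and $V^M$ tends to $V_\alpha$, in $C^5$ on compact sets. Apply Lemma \ref{lem:chord}(1) and Proposition \ref{prop:chord}, with $\beta'$ in place of $\beta$. For a quadratic potential on Euclidean space, the rescaled pair equals its limit for every $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
The given arc has length $\pi$ for $g/M$. Its ends are non-conjugate and $n\ge2$, so a small change of its initial direction makes the ends distinct. Choose adapted coordinates, a vector $\alpha$ satisfying \eqref{eq:nonres}, and $s$ as in Lemma \ref{lem:chord}(2). This prescribes the germ of a potential at each end, up to an additive constant at each end.

Any smooth $V$ can be given these germs by a $C^0$-small change in two small balls. By Proposition \ref{prop:chord}, every potential in a $C^5$-neighbourhood of the result has KAM tori for large $T$. Finally, multiplying $V$ by a positive constant only rescales $\beta$.
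\end{proof}

\section{Twist Tori of the Geodesic Flow}\label{sec:twist}

The following lemma separates the thermostat from the geodesic flow, for any metric.

\begin{lemma}\label{lem:sep}
There is a symplectic embedding
\[
\Phi:(T^*Q\setminus0)\times\T^1\times\R^+\to T^*(Q\times\R^+),\qquad\Phi(\xi,\theta,I)=(\psi^\chi(\xi),\sigma,\Sigma),
\]
where $\chi,\sigma,\Sigma$ are functions of $(\theta,I,L(\xi))$, such that $F_0\circ\Phi=f(L,I)$. With $E=f-\ln L$, we have $f_I>0$ and $f_L/f_I=\Theta(E)/2\pi$. The Hessian of $f$ is non-singular wherever $\Theta'(E)\ne0$.
\end{lemma}

\begin{proof}
Regard $L$ as a parameter. Let $(\theta,I)$ be angle-action variables for $F_0$ in the $(\sigma,\Sigma)$ half-plane, with $\theta=0$ where $\sigma$ is largest on the orbit. The form $\Sigma\,d\sigma-I\,d\theta$ is exact for each fixed $L$. When $L$ varies, it therefore equals $dS+\chi\,dL$ for some functions $S,\chi$ of $(\theta,I,L)$.

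The map $(\xi,t)\mapsto\psi^t(\xi)$ pulls $W\,dq$ back to $W\,dq+L\,dt$. Hence
\[
\Phi^*(W\,dq+\Sigma\,d\sigma)=W\,dq+I\,d\theta+d(S+L\chi),
\]
and $\Phi$ is symplectic. One oscillation takes the time $2\pi/f_I$, during which $q$ travels the distance $2\pi f_L/f_I$. This distance is $\Theta(E)$.

The dilation gives $f(cL,cI)=f(L,I)+\ln c$. So $df$ is homogeneous of degree $-1$, and it is a local diffeomorphism wherever $f_L/f_I$ has non-zero derivative in $I$. That derivative is $\Theta'(E)f_I/2\pi$.
\end{proof}

Consider a smooth KAM torus of the geodesic flow. In normal coordinates $L=h(J)+O(|J|^N)$. Write $\omega=h'(0)$. There is a vector $J_*$ such that
\begin{equation}\label{eq:euler}
h''(0)J_*=0,\qquad\omega\cdot J_*=h(0)>0 .
\end{equation}
To see this, note that the field $Z=W\cdot\partial_W$ commutes with $\psi^t$. Along the torus, its components therefore satisfy $\omega\cdot\partial_\varphi Z^J=0$ and $\omega\cdot\partial_\varphi Z^\varphi=h''(0)Z^J$. So $Z^J$ is a constant $J_*$, and averaging gives $h''(0)J_*=0$. The second relation is $ZL=L$.

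The splitting $\R J_*\oplus\omega^\perp$ is orthogonal for $(\frac12h^2)''=hh''+\omega\omega^{\mathsf T}$ at $J=0$. Hence the torus is a twist torus of $\frac12L^2$ if and only if it is iso-energetically non-degenerate, that is,
\begin{equation}\label{eq:iso}
h''(0)\text{ is non-degenerate on }\omega^\perp .
\end{equation}
This condition is unaffected by replacing $g$ with $g/M$.

\begin{lemma}\label{lem:nondeg}
Let $h$ satisfy \eqref{eq:euler} and \eqref{eq:iso}, with $\omega=h'(0)$ Diophantine. For some $I_0>0$, the function $f(h(J),I)$ has a Diophantine gradient and a non-singular Hessian at $(0,I_0)$.
\end{lemma}

\begin{proof}
The gradient is proportional to $(\Theta(E)\omega,2\pi)$. The vector $(t\omega,2\pi)$ is Diophantine for almost every $t$, and $\Theta'\ne0$ for large $E$ by Lemma \ref{lem:period}. Choose $I_0$ so that the gradient is Diophantine and $\Theta'(E)\ne0$.

Let $(\dot J,\dot I)$ lie in the kernel of the Hessian, and let a dot denote the derivative along it. Then
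\[
f_L\,h''\dot J+\dot f_L\,\omega=0,\qquad\dot f_I=0 .
\]
Pairing the first equation with $J_*$ gives $\dot f_L=0$. By Lemma \ref{lem:sep}, $\omega\cdot\dot J=0$ and $\dot I=0$. Since also $h''\dot J=0$, condition \eqref{eq:iso} gives $\dot J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Take normal coordinates of order $N'$ at the twist torus. Then
\[
F_\beta\circ\Phi=f(h(J),I)+O(|J|^{N'})+\beta\,V\circ\Phi .
\]
Work on the ball of radius $\delta$ about the point $(0,I_0)$ of Lemma \ref{lem:nondeg}. The second term has $C^r$ norm $O(\delta^{N'-r})$ there. Let $N$ be given by (K2) for $d=n+1$. Choose $N'>N+r$, then $\delta$ small, and then $\beta$ small. The hypotheses of (K2) are satisfied.
\end{proof}

The non-degeneracy of the geodesic flow of the ellipsoid goes back to Kn\"orrer \cite{Knorrer}. We need it in a form that depends polynomially on $\mathcal A$, so we include a verification. It uses hyperelliptic integrals of the kind studied in \cite{IK}.

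\begin{proof}[Proof of Corollary \ref{cor:examples}]
Choose $c_k\in(a_{k-1},a_k)$ for $1\le k<n$. Put $\Delta_k=[a_{k-1},c_k]$ and $\Delta_n=[a_{n-1},a_n]$. Let $B(t)=\prod_k(t-c_k)$ and $\Pi(t)=\prod_j(t-a_j)$. Separation of variables in \eqref{eq:liouville} gives a family of regular Liouville tori in $\{L=1\}$, parameterized by $c$, on which $t_i$ ranges over $\Delta_i$. Up to a fixed invertible linear map, their actions are
\[
J_i(c)=\int_{\Delta_i}\mathcal A(t)\sqrt{-B(t)/\Pi(t)}\,dt,\qquad1\le i\le n .
\]
Condition \eqref{eq:iso} says that the hypersurface $c\mapsto J(c)$ has a non-degenerate second fundamental form. For $k\ne l$, differentiation gives
\[
2(c_k-c_l)\,\partial_k\partial_lJ=\partial_lJ-\partial_kJ .
\]
So this form is diagonal, and it is non-degenerate if
\[
D_k=\det(\partial_1J,\dots,\partial_{n-1}J,\partial_k^2J)\ne0\qquad\text{for }1\le k<n .
\]
In that case some nearby Liouville torus is Diophantine, and it is a twist torus.

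(1) Let $\mathcal A=\sqrt t$ and $\Delta_0=(-\infty,0]$. The function $Y=\sqrt{-tB/\Pi}$ is single-valued on the complex plane cut along $\Delta_0,\dots,\Delta_n$. For $i\ge1$ we have $2J_i=\pm\oint_iY\,dt$, where the contour encircles $\Delta_i$. If $D_k=0$, there is a non-zero real polynomial $\mathcal R$ of degree less than $n$ such that
\[
\oint_i\frac{\mathcal R(t)\,Y(t)}{(t-c_k)B(t)}\,dt=0\qquad\text{for }1\le i\le n .
\]
The integrand is $O(|t|^{-3/2})$ at infinity. By Cauchy's theorem the integral around $\Delta_0$ vanishes too. For $i\ne k$, the contour collapses to a convergent integral of $\mathcal R$ over $\Delta_i$ against a weight of constant sign. So $\mathcal R$ has a zero in each of $n$ disjoint intervals, which is impossible.

(2) Fix $c$. The product $\prod_kD_k$ is a polynomial function of $\mathcal A$, continuous in the $C^2$ norm. By (1), it does not vanish identically on the segment from any given $\mathcal A$ to $\sqrt t$. So it has only finitely many zeros on that segment.

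(3) Contreras and Mazzucchelli \cite[Corollary 1.1]{CM} prove that a $C^2$-open and dense set of metrics on these surfaces have an elliptic closed geodesic. By Klingenberg and Takens \cite{KT}, a $C^\infty$-small change of the metric makes it a twist point of its Poincar\'e map. Then (K1) gives a smooth KAM torus that satisfies \eqref{eq:iso}.

(4) Flat tori have twist tori. Given twist tori with frequencies $\omega_1,\omega_2$ in two factors, dilate the second so that $(\omega_1,t\omega_2)$ is Diophantine. This holds for almost every $t>0$. The torsion of the product torus is block diagonal and non-singular.
\end{proof}

\section{Round Spheres}\label{sec:sphere}

Let $Q$ be a product of $l\ge1$ round spheres, of radii $R_i$ and dimensions at least two. Where no component $W_i$ of $W$ vanishes, the functions $J_i=R_i|W_i|$ generate a free action of $\T^l$, and
\[
L=h(J)=\Bigl(\sum J_i^2/R_i^2\Bigr)^{1/2}.
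\]
Fix $J^0$ with $h'(J^0)$ Diophantine. Conditions \eqref{eq:euler} and \eqref{eq:iso} hold at $J^0$, with $J_*=J^0$.

The reduced symplectic manifold $\mathcal G=\{J=J^0\}/\T^l$ is compact. Its points are the products of $l$ oriented great circles. Let $\widehat V:\mathcal G\to\R$ be the mean of $V$ over these products. Neither $\mathcal G$ nor $\widehat V$ changes when the metric is divided by $M$. Averaging over closed geodesics is classical (see \cite{Weinstein}), and the next lemma is a version of Arnol$'$d's theorem on properly degenerate systems \cite{Arnold}.

\begin{lemma}\label{lem:average}
If the Hamiltonian $\widehat V$ has a twist torus that lies in a ball in $\mathcal G$, then $F_\beta$ has KAM tori for all small $\beta>0$.
\end{lemma}

\begin{proof}
Over the ball, a neighbourhood of $\{J=J^0\}$ is symplectically the product of the ball with a domain of angle-action variables $(\varphi,J)$ \cite{Nekh}. Take $I_0$ from Lemma \ref{lem:nondeg}, and put $\mathbf I=(J-J^0,I-I_0)$. Then
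\[
F_\beta\circ\Phi=\mathbf f(\mathbf I)+\beta\,V\circ\Phi ,
\]
where $\mathbf f'(0)$ is Diophantine and $\mathbf f''(0)$ is non-singular. For fixed $\theta$, the map $\psi^\chi$ translates $\varphi$. So the mean of $V\circ\Phi$ over $(\varphi,\theta)$ at $\mathbf I=0$ is $\widehat V$.

Fix a large $N'$. Choose coordinates $(\vartheta,\mathbf J)$ at the twist torus in which $\widehat V=\hat h(\mathbf J)+O(|\mathbf J|^{N'})$. We normalize in two stages, each with finitely many steps. First, we remove the dependence on $(\varphi,\theta)$, order by order in $(\beta,\mathbf I)$. The homological equations have the fixed Diophantine frequency $\mathbf f'(0)$. Second, we remove $\vartheta$ from the averaged perturbation, order by order in $(\beta,\mathbf I,\mathbf J)$, using the Diophantine frequency $\hat h'(0)$. The generators of the second stage do not depend on $(\varphi,\theta)$, so they preserve $\mathbf f(\mathbf I)$. The result is
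\[
\mathbf f(\mathbf I)+\beta\,\mathbf h(\beta,\mathbf I,\mathbf J)+O\bigl((\beta+|\mathbf I|+|\mathbf J|)^{N'}\bigr),\qquad\mathbf h(0,0,\cdot)=\hat h,
\]
with a remainder that is smooth in all variables, including $\beta$.

On the ball $|(\mathbf I,\mathbf J)|<\beta$, the Hessian of the integrable part is
\[
\begin{pmatrix}\mathbf f''(0)+O(\beta)&O(\beta)\\O(\beta)&\beta\hat h''(0)+O(\beta^2)\end{pmatrix}.
\]
Its inverse is $O(1/\beta)$. With $r=2n+3$, the remainder has $C^r$ norm $O(\beta^{N'-r})$ on this ball. Take $N'>N+r$ and apply (K2) with $\delta=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The set of $V$ for which $\widehat V$ has a twist point is $C^4$-open. By (K1) and Lemma \ref{lem:average}, the first assertion follows once this set is shown to be dense. The range of $V\mapsto\widehat V$ is restricted, so the perturbations must be made on $Q$.

Let $\Gamma\in\mathcal G$ minimize $\widehat V$. Near the torus $\Gamma\subset Q$ use coordinates $(t,u)\in\T^l\times\R^{n-l}$. Here $t$ lists the angles along the circles, and $u$ lists the ambient coordinates normal to their planes. To first order, the nearby elements of $\mathcal G$ are
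\[
u_j=U_j(t;X,Y):=X_j\cos t_{i(j)}+Y_j\sin t_{i(j)},
\]
where $i(j)$ is the factor to which $u_j$ belongs. The $(X,Y)$ are coordinates on $\mathcal G$. At the origin, the symplectic form is a positive combination of the $dY_j\wedge dX_j$. If $p$ is a homogeneous polynomial and $V_1=c(t)p(u)$ near $\Gamma$, then $\widehat V_1$ is the $t$-mean of $c(t)p(U(t;X,Y))$, plus terms of higher degree.

First add $s\sum\nu_ju_j^2$ to $V$, with $s>0$. Choose the $\nu_j>0$ so that $\sum\nu_j(X_j^2+Y_j^2)$ has rationally independent frequencies. Now $\Gamma$ is a non-degenerate minimum, with frequencies $\phi(s)$, say. The product of the numbers $m\cdot\phi(s)$ over $0<\sum|m_j|\le4$ is a symmetric polynomial in the $\phi_j^2$, and hence a polynomial in $s$. It is non-zero for large $s$, so it is non-zero for all small $s>0$. Fix such an $s$.

The linear forms $e\cdot U(t_0;X,Y)$, with $e\in\R^{n-l}$ and $t_0\in\T^l$, span all linear forms in $(X,Y)$. They depend analytically on $(e,t_0)$. So one of them is non-zero on every eigenplane of the linearized flow. In the corresponding angle-action variables it equals $\sum_j\sqrt{d_j\mathbf J_j}\cos\vartheta_j$, with all $d_j>0$. The mean of its fourth power is
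\[
\tfrac38\Bigl(2\bigl(\textstyle\sum d_j\mathbf J_j\bigr)^2-\sum d_j^2\mathbf J_j^2\Bigr).
\]
This quadratic form, familiar from \cite{KP}, is non-degenerate: in the variables $d_j\mathbf J_j$, each eigenvalue of the bracket is $-1$ or $2(n-l)-1$.

Let $c(t)$ be a smooth approximation of the point mass at $t_0$, and add $s'c(t)(e\cdot u)^4$ to $V$ near $\Gamma$. This changes the quartic Birkhoff form at $\Gamma$ by $s'$ times a non-degenerate form. Thus $\Gamma$ is a twist point for all but finitely many $s'$, which proves density.

Now let $Q=S^2$, so that $\mathcal G=S^2$. The function $\widehat V$ is even. By Funk's theorem \cite{Funk}, it is constant only if the even part of $V$ is constant. In one degree of freedom, a twist torus is a closed orbit at which the period has non-zero derivative, and every closed orbit lies in a disc. Suppose, for a contradiction, that $\widehat V$ is not constant and has no twist torus.

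The non-stationary periodic points of $\widehat V$ form an open set, which is non-empty by Sard's theorem. Let $\mathcal U$ be a component. It is an annulus of orbits with a common period $\tau$. The time-$\tau$ map is the identity to first order on $\overline{\mathcal U}$. A non-critical point of $\partial\mathcal U$ would thus be periodic and belong to $\mathcal U$. So every boundary point is critical. The linearized flow there is $\tau$-periodic, so the Hessian is either zero or definite.

Each end of $\mathcal U$ accumulates on a connected compact subset of $\partial\mathcal U$. Suppose that the Hessian vanishes on all of this subset. Then the orbits $x(t)$ near that end satisfy $|\ddot x|<(2\pi/\tau)|\dot x|$, where $S^2$ is viewed in $\R^3$. As in \cite{Yorke}, this contradicts Wirtinger's inequality for $\dot x$. So the subset contains a non-degenerate extremum, and it therefore equals that point.

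It follows that $\overline{\mathcal U}$ is open and closed, and so equals $S^2$. Hence $\widehat V$ has exactly one maximum point, which is impossible for an even function. Lemma \ref{lem:average} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Invariant tori of Nos\'e's thermostat do not depend on flatness, or on any integrability of the underlying system. A generic potential well produces them on every Riemannian manifold once the thermostat is light enough.

The natural common extension of Theorems \ref{thm:well} and \ref{thm:sphere} is that, for every closed $(Q,g)$ and every $M$, a $C^\infty$-generic potential gives KAM tori at high temperature. This is not proved here. For general metrics and masses, Theorem \ref{thm:mass} gives an open set of potentials that is only shown to be $C^0$-dense. Lemma \ref{lem:return} suggests a route: find an elliptic periodic orbit of $K\circ\psi^\pi\circ K$ for generic $V$. We also leave open whether the exceptional potentials in Theorem \ref{thm:sphere}, in particular the odd ones, have KAM tori for every mass.

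\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnol$'$d, \emph{Small denominators and problems of stability of motion in classical and celestial mechanics}, Russian Math. Surveys \textbf{18} (1963), no. 6, 85--191.

\bibitem{B1} L. T. Butler, \emph{Invariant tori for the Nos\'e thermostat near the high-temperature limit}, arXiv:1702.02238.

\bibitem{B2} L. T. Butler, \emph{Nos\'e-thermostated mechanical systems on the $n$-torus}, arXiv:1708.09104.

\bibitem{B3} L. T. Butler, \emph{Invariant tori for multi-dimensional integrable hamiltonians coupled to a single thermostat}, arXiv:2107.06830.

\bibitem{Castelli} R. Castelli, \emph{A study of the apsidal angle and a proof of monotonicity in the logarithmic potential case}, arXiv:1309.1594.

\bibitem{CM} G. Contreras and M. Mazzucchelli, \emph{Proof of the $C^2$-stability conjecture for geodesic flows of closed surfaces}, arXiv:2109.10704.

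\bibitem{Funk} P. Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien}, Math. Ann. \textbf{74} (1913), 278--300.

\bibitem{Hoover} W. G. Hoover, \emph{Canonical dynamics: equilibrium phase-space distributions}, Phys. Rev. A \textbf{31} (1985), 1695--1697.

\bibitem{IK} J. Itoh and K. Kiyohara, \emph{The cut loci on ellipsoids and certain Liouville manifolds}, arXiv:0904.4743.

\bibitem{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. \textbf{197} (1972), 323--334.

\bibitem{Knorrer} H. Kn\"orrer, \emph{Singular fibres of the momentum mapping for integrable Hamiltonian systems}, J. Reine Angew. Math. \textbf{355} (1985), 67--107.

\bibitem{Kou} C. E. Koudjinan, \emph{A KAM theorem for finitely differentiable Hamiltonian systems}, J. Differential Equations \textbf{269} (2020), 4720--4750.

\bibitem{KP} S. Kuksin and J. P\"oschel, \emph{Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation}, Ann. of Math. \textbf{143} (1996), 149--179.

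\bibitem{Lazutkin} V. F. Lazutkin, \emph{KAM theory and semiclassical approximations to eigenfunctions}, Springer, Berlin, 1993.

\bibitem{LLM1} F. Legoll, M. Luskin and R. Moeckel, \emph{Non-ergodicity of the Nos\'e--Hoover thermostatted harmonic oscillator}, Arch. Ration. Mech. Anal. \textbf{184} (2007), 449--463.

\bibitem{LLM2} F. Legoll, M. Luskin and R. Moeckel, \emph{Non-ergodicity of Nos\'e--Hoover dynamics}, Nonlinearity \textbf{22} (2009), 1673--1694.

\bibitem{Nekh} N. N. Nekhoroshev, \emph{Action-angle variables and their generalizations}, Trans. Moscow Math. Soc. \textbf{26} (1972), 180--198.

\bibitem{Nose} S. Nos\'e, \emph{A unified formulation of the constant temperature molecular dynamics methods}, J. Chem. Phys. \textbf{81} (1984), 511--519.

\bibitem{Poschel} J. P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor sets}, Comm. Pure Appl. Math. \textbf{35} (1982), 653--696.

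\bibitem{TT} J. Touma and S. Tremaine, \emph{A map for eccentric orbits in non-axisymmetric potentials}, Mon. Not. R. Astron. Soc. \textbf{292} (1997), 905--919.

\bibitem{Weinstein} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. \textbf{44} (1977), 883--892.

\bibitem{Yorke} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}
\end{document}
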